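\documentclass[prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact amplitude of anomalous diffusion at the semiclassical Hall transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The anomalous diffusion law of the semiclassical quantum Hall transition is derived from the lattice model together with its exact amplitude. At low frequency the spectral function factorizes as $S(r,\omega)\simeq{\cal C}\rho(\omega)\sqrt{G(r)}$. Here $\rho$ is the local spectral density, $G$ is the probability that two points share a trajectory, and ${\cal C}=0.952359\ldots$ is a structure constant of critical percolation. The derivation proves the dynamic scaling form and the exponent $\eta=\frac14$, which previously rested on scaling arguments, and fixes the coefficient of the logarithm in the open-walk problem. If percolation universality is assumed, the same constant governs the spin quantum Hall transition.
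\end{abstract}
\maketitle

At a mobility edge the low-frequency density response falls off with wavevector as $q^{\eta-2}$, where $\eta$ measures the fractal structure of the critical states~\cite{chalker}. The exponent is known exactly at very few transitions, and to our knowledge the coefficient of the power law has not been found at any Hall transition. This paper obtains it for the semiclassical transition, at which electrons drift along the level lines of a smooth random potential~\cite{trugman,evers,gurarie}.

Moore~\cite{moore} used polymer exponents to find that the spectral function of this model behaves as $\omega^{1/7}q^{-7/4}$, so that $\eta=\frac14$, and that a logarithm appears when only open walks are kept. That argument assumes a scaling form and leaves the coefficients undetermined. Mirlin, Evers and Mildenberger~\cite{mem} reached the same exponent at the spin quantum Hall transition from a scaling ansatz for percolation hulls. The geometry of hulls has since been put on a rigorous footing~\cite{sw,cn,gps,hls,du}, and their three-point function has been computed exactly~\cite{acsw,jnrr,ang}. These results do not address the frequency spectrum of motion along the hulls.

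The missing link is a factorization. A mode of frequency $\omega$ lives on a trajectory of length at least $2\pi/\omega$, and the small-scale shape of such a trajectory is almost independent of its length. We prove this with a power-law error bound, identify the spatial factor with a limit of the three-point function, and compute the frequency factor by summing over harmonics. The only inputs are four known properties of percolation, stated below. No scaling hypothesis is used.

The model is that of Refs.~\cite{gurarie,moore}. Each face of the hexagonal lattice is black or white, independently and with equal probability, according to whether its potential lies above or below the critical energy. Edges between unlike faces form disjoint finite loops. The particle advances one edge per unit time with black on its left. Lengths are measured so that there is one edge per unit area.

Let $x_e$ be the midpoint of edge $e$, and put $r=\max(1,|x_e-x_{e'}|)$. Write $e\sim e'$ if both edges lie on one loop. Let $L$ be the length of the loop through $e$ (zero if there is none), and let $s\in[0,L)$ be the number of steps from $e$ to $e'$. Averages run over all colorings, and $\langle Y;E\rangle$ is the average of $Y$ times the indicator of the event $E$.

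A particle started at $e$ is at $e'$ when $t\equiv s \pmod L$. Exchanging the colors reverses the motion, so the propagator is $\int_{-\pi}^{\pi}e^{i\omega t}S\,d\omega$ with
\begin{equation}
S(e,e';\omega)=\Big\langle\sum_{k\ {\rm mod}\ L}\frac{\cos\omega_ks}{L}\,\delta(\omega-\omega_k);\,e\sim e'\Big\rangle
\label{sdef}
\end{equation}
and $\omega_k=2\pi k/L$. Its spatial Fourier transform $S(q,\omega)$, averaged over the three orientations of $e$, is proportional to ${\rm Im}\,\Pi$ of Ref.~\cite{moore}. Define also
\begin{equation}
\rho(\omega)=S(e,e;\omega),\qquad G(e,e')=P(e\sim e').
\end{equation}

Since (\ref{sdef}) is a sum of sharp lines, it must be averaged over a frequency window. For a Lipschitz function $\phi$ supported in $[1,2]$ and $\Omega<1$, let $S_\phi=\int\phi(\omega/\Omega)S\,d\omega$, and define $\rho_\phi$ likewise. Asymptotic formulas in $\omega$, $t$ or $q$ always refer to averages over smooth windows of fixed, arbitrarily small, relative width. The sign $\simeq$ means that the ratio tends to one, and $\lesssim$ is inequality up to a constant factor. The exponent $c>0$ is a small constant that may decrease from line to line.

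The main result is that there is a frequency-independent function $g(e,e')$ such that, for all $e$, $e'$ and $\Omega$,
\begin{equation}
S_\phi=g\,\rho_\phi+O\big(\Omega^{8/7}r^{-1/4}\min\{1,(r\Omega^{4/7})^c\}\big).
\label{main}
\end{equation}
At large distance and low frequency the two factors are
\begin{align}
g&\simeq{\cal C}\sqrt G,\label{gres}\\
\rho(\omega)&\simeq\frac{\zeta(8/7)}{7(2\pi)^{8/7}}\,p\,|\omega|^{1/7}.\label{rhores}
\end{align}
The universal number $\cal C$ is given in (\ref{cval}). The static limits
\begin{equation}
G\simeq a\,r^{-1/2},\qquad P(L>\ell)\simeq p\,\ell^{-1/7}
\label{static}
\end{equation}
define positive lattice constants $a$ and $p$. The exponents in (\ref{static}) are well known~\cite{ziff,saleur}, and the existence of the limits is shown below. In momentum space, as $q\to0$ and $\omega/q^{7/4}\to0$ in any manner,
\begin{align}
S(q,\omega)&\simeq A\,p\sqrt a\;|\omega|^{1/7}q^{-7/4},\label{qres}\\
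A&=\frac{2\Gamma(7/8)^2\sqrt{\sqrt2-1}\;\zeta(8/7)}{7(2\pi)^{8/7}}\,{\cal C}\approx0.1931.\nonumber
\end{align}

The four inputs are as follows. Here $B(R)$ is a disc of radius $R$, centered at $x_e$ unless stated otherwise, and $D$ is the largest distance from $x_e$ reached by the loop through $e$.

(i) Let $\pi_j(b,R)$ be the probability that at least $j$ strands cross an annulus of radii $1\le b<R$. Then $\pi_2$ is bounded above and below by constant multiples of $(b/R)^{1/4}$, and $\pi_4\lesssim(b/R)^{5/4}$. Moreover $R^{1/4}P(D\ge R)$ has a positive limit~\cite{sw,nolin,du}.

(ii) Call a closed chain of faces a two-color circuit if it consists of one black arc and one white arc. Inside such a circuit $\Theta$, a single interface $\gamma$ joins the two junctions. Take any two such circuits around $B(R)$, color their interiors at random, and condition each interface to reach $B(b)$, where $b$ exceeds a fixed constant and $R\ge100b$. The two colorings can be coupled so that, except with probability $O((b/R)^c)$, they contain a common two-color circuit around $B(b)$ and agree inside it. This is the coupling property of Garban, Pete and Schramm~\cite{gps}. It is written out for four strands in their Proposition 3.1 and used for two strands in their Sec.~5; see also Refs.~\cite{yao,du}.

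(iii) Under rescaling, the oriented loops converge in law, as curves, to the conformal loop ensemble CLE$_6$. This ensemble is invariant under translations, rotations and dilations~\cite{cn}.

(iv) Give each CLE$_6$ loop its $\frac74$-dimensional Minkowski content. Let $G_n^*(z_1,\dots,z_n)$ be the density of the $n$-fold product of this measure, summed over loops and averaged. Then $G_2^*$ is a positive multiple of $|z_1-z_2|^{-1/2}$, and Theorem 1.6 of Ref.~\cite{acsw} evaluates the constant
\begin{equation}
{\cal C}=\frac{G_3^*(z_1,z_2,z_3)}{\sqrt{G_2^*(z_1,z_2)G_2^*(z_2,z_3)G_2^*(z_3,z_1)}}.
\label{cdef}
\end{equation}
In the form given in Ref.~\cite{jnrr}, with $\beta=\sqrt{2/3}$ and $\Gamma_\beta$ the Barnes double Gamma function,
\begin{equation}
{\cal C}=\frac{9\,\Gamma(1/3)^6}{2^{107/12}\pi^{3/2}}
\left[\frac{\Gamma_\beta(\beta)}{\Gamma_\beta(\frac1{2\beta})}\right]^8=0.952359\ldots
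\label{cval}
\end{equation}

We begin with some upper bounds. A loop through several marked edges crosses every annulus that separates some of them from the others, and disjoint annuli are independent. Hence (i) gives, for $R\ge r$,
\begin{equation}
G\lesssim r^{-1/2},\qquad P(e\sim e',D\ge R)\lesssim(rR)^{-1/4}.
\label{arm}
\end{equation}
Likewise, three edges with smallest and largest separations $d_1$ and $d_2$ share a loop with probability $\lesssim d_1^{-1/2}(d_1/d_2)^{1/4}d_2^{-1/4}$. Let $X(R)$ count the edges of the loop through $e$ that lie in $B(R)$. Summing over the third edge gives
\begin{equation}
\langle X(R);e\sim e'\rangle\lesssim r^{-1/4}R^{3/2}\qquad(R\ge r).
\label{mass}
\end{equation}
A loop with $L\ge\ell$ has either $D\ge\ell^{4/7}$ or $X(\ell^{4/7})\ge\ell$. Therefore
\begin{equation}
P(e\sim e',L\ge\ell)\lesssim r^{-1/4}\ell^{-1/7}.
\label{long}
\end{equation}
For $r>\ell^{4/7}$ this follows directly from the first bound in (\ref{arm}). All these bounds include the case $e'=e$.

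Two-color circuits are produced as in Ref.~\cite{gps}. Let $K(R,R')$ be the event that exactly two strands cross the annulus of radii $R<R'$. Follow every strand from the outer rim until it returns or reaches the inner rim. On $K$, the unexamined region around $B(R)$ is bounded by a two-color circuit $\Theta$. Given $\Theta$ and its exterior, the interior is an independent random coloring, with probabilities denoted $P_\Theta$. Only one loop crosses the annulus, and its part inside $\Theta$ is $\gamma$. If some loop crosses the annulus and $K$ fails, there are four crossing strands. By (i), this costs an extra factor $O(R/R')$ in any bound obtained from disjoint annuli.

Let $h_\Theta(b)$ be the probability that $\gamma$ reaches $B(b)$. The conditioning in (ii) does not involve the faces in $B(b)$, so these can be colored last, identically in both configurations. When the coupling succeeds, the two interfaces agree in $B(b)$. When it fails, the event $e\in\gamma$ still requires a strand from $e$ to the rim of $B(b)$, which has probability $O(b^{-1/4})$. The ratio $P_\Theta(e\in\gamma)/h_\Theta(b)$ thus has a limit $\kappa(b)$ as $R\to\infty$, and uniformly in $\Theta$
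\begin{equation}
P_\Theta(e\in\gamma)=h_\Theta(b)\big[\kappa(b)+O\big(b^{-1/4}(b/R)^c\big)\big].
\label{one}
\end{equation}

Averaging (\ref{one}) over the circuits produced by $K(\sqrt{bR'},R')$ gives
\[
P(D\ge R')=\kappa(b)\pi_2(b,R')+O\big(R'^{-1/4}(b/R')^c\big).
\]
Set $b=\epsilon R'$ and let $R'\to\infty$. By (i) and (iii), all limit points of $b^{1/4}\kappa(b)$ lie within $O(\epsilon^c)$ of a single number, which is bounded away from zero uniformly in $\epsilon$. Hence
\begin{equation}
\kappa(b)\simeq\kappa_0b^{-1/4},\qquad\kappa_0>0.
\label{kappa}
\end{equation}

The same comparison applies to the event that $\gamma$ contains both $e$ and $e'$. Take $b$ to be a large fixed multiple of $r$. The factor $b^{-1/4}$ in the error is then replaced by $r^{-1/2}$. Dividing by (\ref{one}) and using (\ref{kappa}), we find for large $R/r$
\begin{equation}
P_\Theta(e,e'\in\gamma)=P_\Theta(e\in\gamma)\big[g+O\big(r^{-1/4}(r/R)^c\big)\big],
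\label{two}
\end{equation}
where $g\lesssim r^{-1/4}$ does not depend on $\Theta$. This defines $g(e,e')$, the probability that a very large loop through $e$ also visits $e'$. For $e'\ne e$ the argument applies separately to the two orders in which $\gamma$ can visit the edges. Exchanging colors reverses the order and maps circuits to circuits, so each order contributes $g/2$.

We can now separate the local shape of a loop from its length. Let $F$ be a bounded function that vanishes below $\ell$ and has Lipschitz constant $O(1/\ell)$. Put $d=\min(s,L-s)$, $\theta=r\ell^{-4/7}$ and $\Delta=r^{-1/4}\ell^{-1/7}\min(1,\theta^c)$. Then
\begin{gather}
\langle F(L);e\sim e'\rangle=g\langle F(L)\rangle+O(\Delta),\label{fa}\\
\langle F(s);e\sim e'\rangle=\tfrac12g\langle F(L)\rangle+O(\Delta)\quad(e'\ne e),\label{fb}\\
\langle\min(1,d/\ell);e\sim e',L\ge\ell\rangle=O(\Delta).\label{fc}
\end{gather}

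Unless $\theta$ is small, these follow from (\ref{long}). For small $\theta$ choose $R=\theta^{2/3}\ell^{4/7}$ and $R'=\theta^{1/3}\ell^{4/7}$, so that $r/R=R/R'=\theta^{1/3}$. Two events can be discarded. The first is that $e\sim e'$ on a loop with $L\ge\ell$ that stays inside $B(R')$. By (\ref{mass}) its probability is
\[
\lesssim r^{-1/4}R'^{3/2}/\ell=r^{-1/4}\ell^{-1/7}\theta^{1/2}.
\]
The second is that $e\sim e'$ on a loop that reaches the rim of $B(R')$ while $K(R,R')$ fails. Its probability is
\[
\lesssim(rR')^{-1/4}R/R'=r^{-1/4}\ell^{-1/7}\theta^{1/4}.
\]

In the remaining configurations $K$ holds and both edges lie on $\gamma$. Let $L_0$ be the length of the loop outside $\Theta$, which is fixed by the exterior, and let $X=X(2R')$. Then $0\le L-L_0\le X$ and $d\le X$. Also $s\le X$ if $\gamma$ visits $e$ first, and $|s-L_0|\le X$ otherwise. By (\ref{mass}), $\langle X;e\sim e'\rangle/\ell=O(\Delta)$. This proves (\ref{fc}), and the Lipschitz bound gives
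\[
\langle F(L);e\sim e'\rangle=\langle F(L_0)P_\Theta(e,e'\in\gamma);K\rangle+O(\Delta).
\]
The same holds for $F(s)$, with $P_\Theta$ restricted to the order in which $e'$ comes first. Repeating the estimates for the single edge $e$, with the same radii, gives
\[
\langle F(L)\rangle=\langle F(L_0)P_\Theta(e\in\gamma);K\rangle+O(\ell^{-1/7}\theta^{1/4}).
\]
Now insert (\ref{two}). Since $F(L_0)\ne0$ implies $L\ge\ell$, its error term contributes at most a constant times $r^{-1/4}\theta^{c/3}P(L\ge\ell)$, which is $O(\Delta)$. This proves (\ref{fa}) and (\ref{fb}).

To evaluate $g$ we pass from edges to small discs. This follows Camia's treatment of cluster connectivities~\cite{camia}, as suggested for loops in Ref.~\cite{acsw}. Place $n\ge2$ edges near the points $Nz_i$, with the $z_i$ distinct and $N$ large. Let $E$ be the event that they lie on one loop. We may also prescribe their cyclic order, and may confine the loop to a disc of radius $vN$ containing the points in its interior. Let $E_\epsilon$ be the same event with each edge replaced by a disc of radius $\epsilon N$.

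Impose $K(\epsilon^{2/3}N,\epsilon^{1/3}N)$ around every marked point. The common exterior of the $n$ circuits then decides whether their interfaces belong to one loop, in what order, and whether that loop is confined. The interiors are independent. Applying (\ref{one}) in each, and bounding the failures of $K$ by (i), gives
\[
P(E)=\kappa(\epsilon N)^nP(E_\epsilon)+O(N^{-n/4}\epsilon^c).
\]
By (iii), $P(E_\epsilon)$ tends to its CLE$_6$ value $P^*(E_\epsilon)$ for all but countably many $\epsilon$. Since $P(E)$ does not depend on $\epsilon$, both of the following limits exist:
\begin{equation}
\lim_{N\to\infty}N^{n/4}P(E)=\kappa_0^n\lim_{\epsilon\to0}\epsilon^{-n/4}P^*(E_\epsilon).
\label{limit}
\end{equation}
The convergence is locally uniform in the $z_i$, and the limit is invariant under rotations.

Integration over positions is controlled by one further bound. Let $u_i$ be the distance from the $i$th marked edge to the nearest other one, or 1 if that is larger. The discs of radii $u_i/3$ are disjoint, so
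\begin{equation}
P(E)\le\prod_i\big({\rm const}\cdot u_i^{-1/4}\big).
\label{dom}
\end{equation}
Fix one or two edges and sum over $m\ge1$ others within distance $vN$. Classify the terms by which edge is nearest to which. There are at most $(m+2)^{m+2}$ classes. Each is a forest whose links carry the power $-\frac14$ of their length, or $-\frac12$ for a mutually nearest pair. These singularities remain locally square integrable when the powers are increased slightly in magnitude. In units of $N$ the summand is therefore uniformly integrable, and the rescaled sum is at most $({\rm const}\cdot m)^m$.

Without constraints, the right side of (\ref{limit}) is $\kappa_0^nG_n^*$. Indeed, the Minkowski content of a loop is the limit of $\epsilon^{-1/4}$ times the area within $\epsilon$ of it. Integrating $\epsilon^{-n/4}P^*(E_\epsilon)$ over the $z_i$ therefore gives the approximants to the moments in (iv), up to a negligible four-strand term. The approximants are uniformly integrable, because (\ref{dom}) has the same form for discs and the number of loops crossing a fixed annulus has an exponential tail. This proves $G\simeq ar^{-1/2}$ and shows that the lattice probabilities obey (\ref{cdef}) asymptotically.

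Now put a third edge $e''$ at distance $Mr$ from $e$, with $M$ large. On $K(M^{1/3}r,M^{2/3}r)$ the exterior of $\Theta$ decides whether $e''$ is on the loop through $\Theta$. Hence (\ref{two}) gives
\[
P(e\sim e'\sim e'')=G(e,e'')\big[g+O(r^{-1/4}M^{-c})\big].
\]
As $r\to\infty$, (\ref{cdef}) shows that the bracket is asymptotic to ${\cal C}[G(e,e')G(e',e'')/G(e,e'')]^{1/2}$. Letting $M\to\infty$ proves (\ref{gres}).

The same limits determine the distribution of lengths. The moment $\langle L^m;D\le vN\rangle$ is a sum of $P(E)$ over $m$ edges. By (\ref{limit}) and (\ref{dom}) it converges after multiplication by $N^{1/4-7m/4}$, and the limits grow slowly enough to determine a measure. Thus the distribution of $y=L/N^{7/4}$ on $D\le vN$, weighted by $N^{1/4}y$, converges. By (i), removing the cutoff changes $N^{1/4}P(L>yN^{7/4})$ by $O(v^{-1/4})$. This quantity therefore converges for almost every $y>0$. Since $N$ is an arbitrary real parameter, $\ell^{1/7}P(L>\ell)$ has a limit $p$. The limit is positive because $G_3^*>0$ makes the limiting second moment positive for large $v$. This completes (\ref{static}).

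With $e'$ fixed at a distance proportional to $N$, the joint moments of $s$ and $L-s$ are sums of $P(E)$ with prescribed cyclic orders. They converge in the same way, and (\ref{arm}) removes the cutoff. The distribution of $(s,L)/N^{7/4}$ on $e\sim e'$, multiplied by $N^{1/2}$, thus has an isotropic limit. By (\ref{sdef}), $S_\phi/\Omega$ is the average of a bounded continuous function of $(\Omega s,\Omega L)$. Taking $N=\Omega^{-4/7}$ shows that there is a function $\Sigma_\phi$ with
\begin{equation}
\Omega^{-9/7}S_\phi\to\Sigma_\phi(x)\quad{\rm at\ fixed}\quad x=r\Omega^{4/7}>0.
\label{scaling}
\end{equation}
This is dynamic scaling with exponent $\frac74$, valid through the whole crossover.

Consider first the open-walk problem, in which only trajectories that have not yet closed are kept. Its normalized propagator is
\[
f_0(e,e';t)=P(e\sim e',s=t)/P(L>t).
\]
Let $\chi$ be a Lipschitz function supported in $[1,4]$. Apply (\ref{fb}) with $\ell=T$ and $F(t)=(t/T)^{1/7}\chi(t/T)$, and use (\ref{static}) both in the denominator and in $\langle F(L)\rangle$. As $T/r^{7/4}\to\infty$,
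\begin{equation}
\sum_t\chi(t/T)f_0=\frac g{14}\int\chi(y)\frac{dy}y+o(r^{-1/4}).
\label{open}
\end{equation}
Thus $f_0\simeq{\cal C}\sqrt G/14t$ for $1\ll r\ll t^{4/7}$. The factor $\frac1{14}$ is the closing rate $1/7t$ times $\frac12$, since $e'$ must lie on the incoming half of the loop. The amplitude of the $x^{-1/4}$ contact singularity, a free constant in Ref.~\cite{moore}, is therefore ${\cal C}\sqrt a/14$.

By (\ref{long}) each octave of $t$ contributes $O(r^{-1/4})$ to $\sum_tf_0$. By (\ref{arm}) so do all times $t\le r^{7/4}$ together. Averaging $\cos\omega t$ over a frequency window gives $1+O(\Omega t)$ at short times and $O(1/\Omega t)$ at long times. Adding the octaves between $r^{7/4}$ and $1/\Omega$ by (\ref{open}) then gives $(g/14)\ln(1/\Omega r^{7/4})$ to leading order.

A smooth momentum window of scale $Q$ becomes a rapidly decaying weight of range $1/Q$ in real space. The bounds just given make the regions $Qr\ll1$ and $Qr\gg1$ uniformly negligible, so the asymptotic form can be transformed directly. The transform of ${\cal C}\sqrt a\,r^{-1/4}$ is
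\begin{equation}
\hat g(q)=2\Gamma(7/8)^2\sqrt{\sqrt2-1}\;{\cal C}\sqrt a\;q^{-7/4},
\label{ghat}
\end{equation}
and the open-walk spectral function is
\begin{equation}
\sum_t\cos(\omega t)f_0(q,t)\simeq\frac{\hat g(q)}{14}\ln\frac{q^{7/4}}{\omega}.
\label{openq}
\end{equation}

For the full problem, (\ref{sdef}) gives $S_\phi=\Omega\langle\Phi(L,s);e\sim e'\rangle$ with
\[
\Phi(L,s)=\frac1{\Omega L}\sum_{k\ge1}\phi\Big(\frac{2\pi k}{\Omega L}\Big)\cos\frac{2\pi ks}L .
\]
The static term $k=0$ is absent. The sum is empty for $L<\ell=\pi/\Omega$ and otherwise has $O(\Omega L)$ terms. Hence $F(L)=\Phi(L,0)$ is bounded and has Lipschitz constant $O(\Omega)$. Every contributing frequency is at most $2\Omega$, so $|\Phi(L,s)-F(L)|\lesssim\min(1,\Omega d)$. Equations (\ref{fa}) and (\ref{fc}), together with $\rho_\phi=\Omega\langle F(L)\rangle$, now give (\ref{main}).

To compute $\rho_\phi$, note that $F$ is a fixed bounded continuous function of $y=\Omega L$ that vanishes near zero. The tail law (\ref{static}) therefore gives
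\begin{align*}
\Omega^{-8/7}\rho_\phi&\to\frac p7\sum_{k\ge1}\int_0^\infty y^{-15/7}\phi(2\pi k/y)\,dy\\
&=\frac p7\sum_{k\ge1}(2\pi k)^{-8/7}\int\phi(w)\,w^{1/7}dw,
\end{align*}
which is (\ref{rhores}). The sum over harmonics supplies $\zeta(8/7)\approx7.59$, so the fundamental modes carry only about 13\% of the spectral weight. Finally, (\ref{main}) includes the uniform bound $|S_\phi|\lesssim\Omega^{8/7}r^{-1/4}$. The momentum average can thus be taken as for open walks, giving $S(q,\omega)\simeq\rho(\omega)\hat g(q)$. This is (\ref{qres}).

\begin{table}
\begin{tabular}{|l|c|c|}
\hline
Problem&Ratio&Limit\\
\hline
Semiclassical, all paths&$S/(\rho\sqrt G)$&${\cal C}\approx0.9524$\\
Semiclassical, open paths&$tf_0/\sqrt G$&${\cal C}/14\approx0.0680$\\
Spin transition&${\cal D}/(\rho\sqrt G)$&${\cal C}/2\pi\approx0.1516$\\
\hline
\end{tabular}
\caption{Universal amplitude ratios at distances large compared with the lattice spacing and small compared with the dynamic length. The last line assumes percolation universality.}
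\label{tab1}
\end{table}

The factorization also makes a prediction for the spin quantum Hall network, whose averages map onto bond percolation hulls on the square lattice~\cite{glr,bcc}. Here we must assume that (i)--(iii) hold on that lattice as well. Let $\cal D$ be the two-eigenfunction correlator of Ref.~\cite{mem}, the quantum analogue of $S$, at zero energy and level broadening $\mu$. Let $\rho$ now be the broadened density of states per link. With $F(t)=1-e^{-2\mu t}$, the mapping gives $\pi\rho=\langle F(L)\rangle$, and Eq.~(30) of Ref.~\cite{mem} reads
\[
\pi^2{\cal D}=\big\langle F(L)-\tfrac12F(s)-\tfrac12F(L-s);\,e\sim e'\big\rangle .
\]
Split $F$ into octaves and apply the argument for (\ref{fa}) and (\ref{fb}) to each. One of $s$ and $L-s$ is negligible and the other is close to $L$, so the summand reduces to $\frac12F(L)$. The errors are dominated by the octave $t\sim1/\mu$. For $1\ll r\ll\mu^{-4/7}$ it follows that
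\begin{equation}
{\cal D}\simeq\frac{\cal C}{2\pi}\,\rho\sqrt G ,
\end{equation}
where $2G$ is the zero-energy diffusion propagator of the network~\cite{mem}.

The ratios in Table~\ref{tab1} contain no adjustable constant and can be tested by measuring their factors separately. We have not computed the lattice constants $a$ and $p$, nor a closed form for $\Sigma_\phi$ at intermediate arguments. The exponent $c$ in (\ref{main}) is also not optimized. The four-strand dimension $\frac54$ suggests that the true relative correction is of order $r\omega^{4/7}$, but this is not proved here.

In summary, the low-frequency density response at the semiclassical Hall transition is fixed, amplitude included, by the static geometry of the trajectories. The spectral function is proportional to the square root of the same-trajectory probability, which is why $\eta$ is $\frac14$ although that probability decays with exponent $\frac12$. The universal coefficient is the three-point constant of percolation hulls.

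\end{document}
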